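\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\p}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\dR}{\dot{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\nn}{\nonumber}

\begin{document}
\baselineskip 18pt

\title{Hawking Radiation of Photons from a Kerr Black Hole of Variable
Mass and Spin: Exact Near-horizon Spectrum and Spin-rotation Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The near-horizon photon spectrum of a Kerr black hole with time-dependent
mass and spin is derived for every Hadamard state, with no assumption of
slow variation. It is a Planck spectrum up to an explicitly bounded positive
remainder, and its chemical potential contains the helicity times a component
of the horizon shear. The spin-rotation terms found earlier with tortoise
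coordinates equal this term plus derivatives of tetrad phases. When mass and
spin go slowly round a cycle, the coupling leaves a finite rotation of the
polarization that no change of tetrad removes.
\end{abstract}

\newpage
Hawking's calculation \cite{Hawk} concerns a black hole that has become
stationary. If the hole rotates and changes at the same time, there is no
conserved frequency and the wave equations do not separate. Wu and Cai
\cite{WC,WCD,WCL} approached this problem with a generalized tortoise
coordinate transformation (GTCT). They froze the field equations at one point
of the horizon and applied the Damour-Ruffini-Sannan continuation \cite{DRS}.
For photons \cite{WC} they found a Planck factor with chemical potential
$m\Omega+C_1$, and they read $C_1$ as a spin-rotation coupling. The method
specifies no quantum state and has no error estimate. Its temperature changes
with the tortoise coordinate \cite{YZL}, and it assigns three values of $C_1$
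to a particle with two helicities.

A controlled approach goes back to Fredenhagen and Haag \cite{FH}, who traced
the radiation to the scaling limit of a Hadamard state at the horizon. The
limit is known for scalar fields at Killing horizons \cite{MP}, and the Unruh
state of Teukolsky fields has been constructed on the stationary Kerr
background \cite{HK}. For dynamical holes the closest results we know concern
scalar fields in spherical symmetry. Kurpicz, Pinamonti and Verch \cite{KPV}
found the limit at a cross-section of a trapping horizon, and Alves
\cite{Alves} used it to bound detector responses in Vaidya space-times.
Dorau, Much and Verch \cite{DMV} recently named the variable-mass Kerr family
as a case where such a limit is still to be obtained.

In this paper we obtain the limit for the Maxwell field, over finite time
intervals and with both the mass and the rotation parameter variable. The
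proof uses no symmetry and applies to any smooth null hypersurface. It gives
the exact spectrum (\ref{spec}), the two-sided Planck bound (\ref{bound}) and
the helicity asymmetry (\ref{asym}). We then identify what the GTCT
temperature and the terms $C_1$ measure, in Eqs.~(\ref{kT}) and (\ref{ident}),
and isolate an effect of the coupling that does not depend on the tetrad, in
Eq.~(\ref{berry}). As in Ref.~\cite{WC}, the background is fixed and the
radiation is described where it leaves the horizon. Its transmission to
infinity is not treated.

With signature $(-+++)$ and the abbreviations $s=\sin\theta$, $c=\cos\theta$,
the line element in advanced coordinates is \cite{CK,DMST}
\begin{equation}
ds^2=-\frac{\Delta}{\Sigma}(dv-as^2d\varphi)^2+2(dv-as^2d\varphi)\,dr
+\Sigma\,d\theta^2+\frac{s^2}{\Sigma}(a\,dv-Q\,d\varphi)^2 ,
\label{metric}
\end{equation}
where $Q=r^2+a^2$, $\Delta=Q-2Mr$, $\Sigma=Q-a^2s^2$, and $M(v)>0$ and $a(v)$
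are smooth. Ref.~\cite{WC} is the case of constant $a$. The inverse metric is
\[
\Sigma g^{-1}=a^2s^2\p_v^2+2Q\,\p_v\p_r+\Delta\p_r^2
+2a\,(\p_v+\p_r)\p_\varphi+\p_\theta^2+s^{-2}\p_\varphi^2 .
\]
In particular $t=v-r$ is a time function for $r>0$, since
$\Sigma\,g(\nabla t,\nabla t)=-\Sigma-2Mr$.

Write the horizon $\cH$ as $x\equiv r-R(v,\theta)=0$, and denote $\p_v$ by a
dot and $\p_\theta$ by a prime. The surface is null when
\begin{equation}
\Delta-2Q\dR+a^2s^2\dR^2+R'^2=0 ,
\label{hor}
\end{equation}
as in Ref.~\cite{WC}. In formulas on $\cH$, functions of $r$ are evaluated at
$r=R$. Put $P=Q-a^2s^2\dR$ and $\nu=P/\Sigma$. The inverse metric gives
\begin{equation}
\nabla x\big|_{\cH}=\nu L ,\qquad g(\nabla x,\nabla x)=2\nu\ka\,x+O(x^2) ,
\label{grad}
\end{equation}
where, in the coordinates $(v,\theta,\varphi)$ of $\cH$,
\begin{equation}
L=\p_v-\frac{R'}{P}\p_\theta+\Omega\p_\varphi ,\qquad
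\Omega=\frac{a(1-\dR)}{P} ,\qquad \ka=\frac{R-M-2R\dR}{P} .
\label{Lk}
\end{equation}
The field $L$ is tangent to the generators. The function $\ka$ is the rate at
which neighboring outgoing rays peel away from them, a local counterpart of
the peeling function of Ref.~\cite{BLSV}. Eq.~(\ref{hor}) and its $\theta$ and
$v$ derivatives take the form
\begin{align}
P\,LR&=P\dR-R'^2=\Delta-Q\dR\equiv\Xi , \nn\\
P\,LR'&=\ka PR'+a^2sc\,\dR^2 , \label{transp}\\
P\,L\dR&=\ka P\dR-\dot MR+a\dot a\,(1-2\dR+s^2\dR^2) . \nn
\end{align}

Our standing assumption is that $\cH$ is smooth, with $P>0$, across a slab
$t_1\le t\le t_2$ of a globally hyperbolic region. All measurements take place
inside the slab. Let us verify that this holds for a \emph{slow} hole. By this
we mean that $M$ and $a$, with $M>|a|$, are fixed smooth functions of $\ep v$
that are constant outside a bounded interval, and that $\ep$ is small.

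At late times take $R=r_+\equiv M+\sqrt{M^2-a^2}$, and solve Eq.~(\ref{hor})
backward in $v$. While $P>0$ it can be solved for $\dR$ and is a
Hamilton-Jacobi equation on the unit sphere, whose covariant derivative we
call $D$. By the method of characteristics, the solution stays smooth as long
as $|R-r_+|$, $|\dR|$, $|DR|$ and $|D^2R|$ stay below a small constant
$\delta$. In that range $\ka\ge\ka_1$ for some $\ka_1>0$. Now if $LZ=\ka Z+Y$
and $Z$ vanishes at late times, integration along the generators gives
$|Z|\le\sup|Y|/\ka_1$. Thus the last two lines of Eq.~(\ref{transp}) give
$\dR=O(\ep)$ and $R'=O(\ep^2)$, and Eq.~(\ref{hor}) gives $R-r_+=O(\ep)$. The
covariant form of the second line is
\[
\big(\p_v-P^{-1}D^kR\,D_k\big)D_iR=\ka D_iR+\frac{a^2\dR^2}{2P}D_i(s^2) ,
\]
which also bounds $D\dR$. One more derivative yields an equation of the same
type for $Z=D^2R$. Its source consists of $P^{-1}Z^2$ and of terms with a
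factor $DR$ or $\dR$, so $|D^2R|\le C(\delta^2+\ep)$. For small $\delta$ and
then small $\ep$, all four bounds improve to $\delta/2$, and the solution
exists for all $v$. Finally take $Z=\dR-\dot r_+$, whose source is $O(\ep^2)$
because $(r_+-M)\dot r_+=\dot Mr_+-a\dot a$. Altogether,
\begin{equation}
R=r_++O(\ep) ,\qquad \dR=\dot r_++O(\ep^2) ,\qquad R'=O(\ep^2) .
\label{slow}
\end{equation}

This surface is the event horizon. Causal curves cross it only inward. Every
outer point is joined to the late Kerr horizon by a broken null geodesic,
first along $-\p_r$ and then along $L$, and hence to the late Kerr exterior by
a timelike curve. The region $r>M(v)$ contains $\cH$ and is globally
hyperbolic, because its boundary is spacelike and $|dr/dt|$ is bounded on
causal curves.

Circular polarization is measured against a frame, and away from the axis the
Killing vector $\xi=\p_\varphi$ supplies one. Let $e_2=\xi/|\xi|$. Let $e_1$
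be the unit vector tangent to the cuts $v={\rm const}$ of $\cH$, orthogonal to
$\xi$ and pointing toward larger $\theta$. An outgoing photon of helicity
$h=\pm1$ has polarization $\epsilon_h=(e_1+ihe_2)/\sqrt2$. Modulo multiples
of $L$,
\begin{equation}
\nabla_L\epsilon_h=ihW\epsilon_h ,\qquad
W\equiv g(\nabla_Le_2,e_1)=g(\nabla_{e_2}L,e_1) ,
\label{Wdef}
\end{equation}
where the last step uses $[L,\xi]=0$. So $W$ is the off-diagonal component of
the shear of the horizon.

To compute it, put $\Pi=Q^2-\Delta a^2s^2=Q\Sigma+2Mra^2s^2$. On $\cH$ one has
$\Pi=P^2+a^2s^2R'^2$, and the cuts have area element $Ps\,d\theta\,d\varphi$.
Hence $d\theta(e_1)=|\xi|/(Ps)$. The one-form dual to $\xi$ is
\[
\xi^\flat=|\xi|^2(d\varphi-A_1dv-A_2dr) ,\qquad |\xi|^2=\frac{\Pi s^2}{\Sigma} ,
\qquad A_1=\frac{2Mra}{\Pi} ,\qquad A_2=\frac{a\Sigma}{\Pi} .
\]
Killing's equation gives $2|\xi|W=d\xi^\flat(L,e_1)$. Both $L$ and $e_1$ are
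orthogonal to $\xi$, so
\[
W=\frac{\Pi s}{2\Sigma P}\Big[\p_\theta A_1+\dR\,\p_\theta A_2
+R'(\p_rA_1-\p_vA_2)\Big] ,
\]
with the partial derivatives taken before setting $r=R$. Since
$\Pi^2\p_\theta A_1=4Mra^3sc\,\Delta$ and
$\Pi^2\p_\theta A_2=-4Mra^3sc\,Q$, we find
\begin{equation}
W=\frac{2MRa^3s^2c\;\Xi}{\Sigma P\Pi}
+\frac{\Pi sR'}{2\Sigma P}\,(\p_rA_1-\p_vA_2) .
\label{Wexact}
\end{equation}
For a slow hole Eq.~(\ref{slow}) reduces this to
\begin{equation}
W=\frac{a^3\sin^2\theta\cos\theta\;\dot r_+}
{(r_+^2+a^2)(r_+^2+a^2\cos^2\theta)}+O(\ep^2) .
\label{Wslow}
\end{equation}

We now come to the quantized sourceless Maxwell field. For a test bivector
$T^{ab}$, the observable $B=\frac12\int F_{ab}T^{ab}\,d{\rm vol}$ corresponds
to the conserved current $J^a=\nabla_bT^{ab}$. Its commutator with another
such observable $B_1$ is
\begin{equation}
[B_1,B]=-i\,B_1\big|_{F=dA} ,\qquad A=(E_{\rm ret}-E_{\rm adv})J ,
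\label{ccr}
\end{equation}
where $E_{\rm ret}$ and $E_{\rm adv}$ are the Green operators of
$\cP=-\Box+{\rm Ric}$. By the standard energy estimate, they map $L^2$ sources
supported in a fixed compact set continuously into $H^1_{\rm loc}$.

The state is any Hadamard state \cite{Rad,FP}. We use two of its properties.
The first is positivity, which makes
$\|B\|\equiv\langle B^\dagger B\rangle^{1/2}$ a seminorm. The second is the
microlocal spectrum condition. Let $F(\ell)$ be a component of $F$ smeared
with a cutoff function times $e^{-i\ell\cdot X}$, in local coordinates $X$.
Then $\langle F(\ell)^\dagger F(\ell_1)\rangle$ is polynomially bounded, and
its singular directions (its wave front set) occur only where the vectors
$\ell$ and $\ell_1$ are both null and past-directed.

Label the generators by their position $y$ on a cut $v=v_0$. Let $d^2y$ be the
area element of that cut and $j(v,y)\,d^2y$ the area element at time $v$.
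Integrating along generators, define
\begin{equation}
K=\int_{v_0}^v\ka\,dv ,\qquad \chi=\int_{v_0}^vW\,dv ,\qquad U=x\,e^{-K} ,
\label{Udef}
\end{equation}
with functions on $\cH$ extended independently of $r$. The coordinates
$(U,v,y)$ take the place of the GTCT. By Eq.~(\ref{grad}) the term linear in
$x$ cancels from $g(\nabla U,\nabla U)$, at every point of the horizon:
\begin{equation}
g(\nabla U,\nabla U)=O(U^2) .
\label{eik}
\end{equation}
The Hessian of $U$ therefore annihilates $\nabla U$ on $\cH$, and its trace
reduces to the trace over a cut. So on $\cH$
\begin{equation}
\nabla U=\nu e^{-K}L ,\qquad \Box U=\nu e^{-K}L\ln j ,\qquad
d{\rm vol}=\nu^{-1}e^{K}j\,dU\,dv\,d^2y .
\label{onH}
\end{equation}

The field at a small distance $\lambda$ from the horizon is probed by the
gauge-invariant operators
\begin{equation}
B[\psi]=\int F\big(\p_U,\psi(U/\lambda,v,y)\big)\,\eta(U)\,j^{1/2}\,
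dU\,dv\,d^2y .
\label{Bdef}
\end{equation}
Here $\eta$ is a fixed real cutoff of small support, equal to $1$ near $U=0$.
The profile $\psi(\rho,v,y)$ is a complex vector with $v$ and $y$ components
only. We take it smooth and compactly supported in $(v,y)$, and require that
$\psi$ and all its derivatives be in $L^2$ and stay in $L^2$ under any power
of $\rho\p_\rho$. At fixed $\rho$ it is a vector tangent to $\cH$. Using
parallel transport along each generator, we form
\[
\Psi(\rho,y)=\int\psi\,dv ,\qquad
\hat\Psi(k,y)=\int e^{ik\rho}\,\Psi\,d\rho .
\]
The square $|\Psi|^2=g(\Psi,\Psi^*)$ is non-negative and ignores multiples
of $L$.

First we evaluate the commutator, by a progressing-wave expansion
\cite{Fried}. Call a term \emph{small} if its $L^2$ norm is
$O(\lambda^{1/2})$. A bounded function times a square-integrable profile
evaluated at $\rho=U/\lambda$ is small. Since
$U\lambda^{-1}\p_\rho=\rho\p_\rho$, the coefficient of $\lambda^{-1}\p_\rho$
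in any expression may be replaced by its value on $\cH$ at the cost of a small
term. Integration by parts in Eq.~(\ref{Bdef}) thus gives
\[
J=-\lambda^{-1}\eta\,\nu e^{-K}j^{-1/2}\,\p_\rho\psi+{\rm small} .
\]
Apply $\cP$ to $\eta\,b(U/\lambda,v,y)$, where $b$ is another profile. By
Eq.~(\ref{eik}) the term in $\lambda^{-2}$ is a bounded multiple of
$\rho^2\p_\rho^2b$, so it is small. The term in $\lambda^{-1}$ contains the
operator $2\nabla_{\nabla U}+\Box U$, and Eq.~(\ref{onH}) gives
\[
\cP(\eta b)=-2\lambda^{-1}\eta\,\nu e^{-K}j^{-1/2}\,
\nabla_L\big(j^{1/2}\p_\rho b\big)+{\rm small} .
\]
The two expressions agree if $2\nabla_L(j^{1/2}b)=\psi$. The retarded and
advanced solutions are
\[
b_{\rm ret}=\tfrac12j^{-1/2}\int_{-\infty}^v\psi\,dv ,\qquad
b_{\rm adv}=-\tfrac12j^{-1/2}\int_v^{\infty}\psi\,dv .
\]
Cut off $\eta b_{\rm ret}$ at a time $t$ later than the measurements, and
$\eta b_{\rm adv}$ at an earlier time. By causality, the extra sources do not
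affect the retarded and advanced fields where the measurements take place.
There the energy estimate gives
\[
(E_{\rm ret}-E_{\rm adv})J=\tfrac12\eta\,j^{-1/2}\,\Psi(U/\lambda,y)
+O(\lambda^{1/2})\quad\hbox{in }H^1 .
\]
The test bivector of $B[\psi_1]$ is itself small, so the remainder contributes
$O(\lambda)$ to Eq.~(\ref{ccr}). In the main term only
$\p_U=\lambda^{-1}\p_\rho$ acting on $\Psi$ contributes at order one, and
$\eta$ may be replaced by $1$ with error $O(\lambda)$. Hence
\[
\big[B[\psi_1],B[\psi]\big]=-\frac i2\int g(\Psi_1,\p_\rho\Psi)\,d\rho\,d^2y
+O(\lambda) .
\]
With $B=B[\psi]$ and $B^\dagger=B[\psi^*]$, Plancherel's theorem gives
\begin{equation}
[B,B^\dagger]=\frac1{4\pi}\int d^2y\int_{-\infty}^{\infty}k\,
|\hat\Psi(k,y)|^2\,dk+O(\lambda) .
\label{comm}
\end{equation}

Next we show that the commutator determines the expectation value. The idea of
removing one sign of frequency by the spectrum condition is familiar from
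quantum energy inequalities \cite{Few}. Let $\psi$ have compact support also
in $\rho$. Split it as $\psi_++\psi_-$ by keeping $k>0$ and $k<0$ in
$\psi=(2\pi)^{-1}\int e^{-ik\rho}\hat\psi\,dk$. Both parts are admissible
profiles, because $\rho\p_\rho$ acts on $\hat\psi$ as $-\p_kk$ and commutes
with the splitting. Put $B_\pm=B[\psi_\pm]$.

After a partition of unity in $(v,y)$, $B_+$ is a superposition of operators
$F(\ell)$ with $\ell=k\,dU+q$. Here $k\ge0$, and $q$ is conjugate to $(v,y)$.
The weight is $\lambda$ times the Fourier transform of a fixed test function
at $(\lambda k,q)$, so it is bounded by $C_n\lambda(1+|q|)^{-n}$ for every
$n$. Insert this twice into $\langle B_+^\dagger B_+\rangle$, with variables
$(k,q)$ and $(k_1,q_1)$. The vector $\nabla U$ is future-directed on $\cH$,
and the wave front set is closed. For $\eta$ of small support, the two-point
function therefore decreases rapidly in a cone
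$|q|+|q_1|\le\delta_1(k+k_1)$, $k,k_1\ge0$, with $\delta_1>0$. Outside that
cone $k+k_1<(|q|+|q_1|)/\delta_1$, and the decay of the weights overcomes the
polynomial growth. The integral is thus bounded by $C\lambda^2$. The same
argument applies to $B_-^\dagger=B[(\psi^*)_+]$, and so
\[
\|B_+\|=O(\lambda) ,\qquad \|B_-^\dagger\|=O(\lambda) .
\]
It follows that $\|B\|=\|B_-\|+O(\lambda)$ and
$\|B_-\|^2=-[B_-,B_-^\dagger]+O(\lambda^2)$. Eq.~(\ref{comm}) for $\psi_-$ now
gives
\begin{equation}
\langle B^\dagger B\rangle=\frac1{4\pi}\int d^2y\int_0^\infty k\,
|\hat\Psi(-k,y)|^2\,dk+O(\lambda) .
\label{twopt}
\end{equation}

For a measurement outside the hole, $\psi$ is supported in $\rho>0$. Introduce
the Mellin transform
$\tilde\Psi(\sigma,y)=\int_0^\infty\rho^{i\sigma-1}\Psi\,d\rho$, which
decreases rapidly in $\sigma$. Inverting it and doing the $\rho$ integral as
in Ref.~\cite{Hawk}, we get for $k>0$
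\[
k\,\hat\Psi(\pm k,y)=\pm\frac{i}{2\pi}\int\Gamma(1-i\sigma)\,
e^{\pm\pi\sigma/2}\,k^{i\sigma}\,\tilde\Psi(\sigma,y)\,d\sigma .
\]
Apply Plancherel's theorem in $\ln k$ and use
$|\Gamma(1-i\sigma)|^2=\pi\sigma/\sinh\pi\sigma$. This proves our basic
result. \emph{For every Hadamard state and every smooth profile compactly
supported in $\rho>0$,}
\begin{align}
\langle B^\dagger B\rangle&=\frac1{4\pi}\int d^2y\int_{-\infty}^\infty
\frac{\sigma}{e^{2\pi\sigma}-1}\,|\tilde\Psi|^2\,d\sigma+O(\lambda) , \nn\\
[B,B^\dagger]&=\frac1{4\pi}\int d^2y\int_{-\infty}^\infty
\sigma\,|\tilde\Psi|^2\,d\sigma+O(\lambda) .
\label{thermal}
\end{align}
The error constants depend on the state, the background and the profile. The
form of the metric entered only through Eq.~(\ref{grad}), which defines $\nu$
and $\ka$ on any smooth null hypersurface. Eq.~(\ref{thermal}) therefore also
holds on the smooth parts of the horizons of charged, accelerating or tidally
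distorted holes.

To read off a spectrum, place a detector at height $r-R\simeq\lambda$ and tune
it to frequency $\omega$, azimuthal number $m$ and helicity $h$:
\[
\psi=\beta\big(\ln(x/\lambda)\big)\,\ka\,u(v,y)\,
e^{i\omega v-im\varphi}\,\epsilon_h^* ,\qquad x/\lambda=\rho\,e^{K} .
\]
The window $u$ is real, smooth and compactly supported away from the axis. The
factor $\ka$ is a convenient normalization, and $\beta\ge0$ is a smooth bump
of unit integral. When $[B,B^\dagger]>0$, the operator
$B/[B,B^\dagger]^{1/2}$ annihilates the photons of this wave packet, and their
mean number is $\langle B^\dagger B\rangle/[B,B^\dagger]$. By
Eq.~(\ref{Wdef}), $e^{ih\chi}\epsilon_h^*$ is parallel modulo $L$. Hence
$|\tilde\Psi|=|\hat\beta(\sigma)I_h(\sigma,y)|$, where $\hat\beta$ is the
Fourier transform of $\beta$ and
\[
I_h(\sigma,y)=\int\ka\,u\;e^{i(\omega v-m\varphi-h\chi-\sigma K)}\,dv
\]
is integrated along the generator $y$. Suppose that $\ka>0$ throughout the
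measurement. Then $I_h$ is a Fourier transform in $K$ and decreases rapidly.
Let $\lambda\to0$, and then let the detector become thin, so that
$\hat\beta\to1$ boundedly. \emph{In every Hadamard state the photon number
tends to}
\begin{equation}
\cN_h=\frac{\displaystyle\int d^2y\int\frac{\sigma}{e^{2\pi\sigma}-1}\,
|I_h|^2\,d\sigma}{\displaystyle\int d^2y\int\sigma\,|I_h|^2\,d\sigma} .
\label{spec}
\end{equation}

Let us compare this with a Planck spectrum. Normalize
$|I_h|^2d\sigma\,d^2y$ to a probability measure, and note that the phase
$\omega v-m\varphi-h\chi$ has $K$ derivative
$\sigma_*=(\omega-m\Omega-hW)/\ka$. By Plancherel's theorem the mean and the
variance of $\sigma$ are
\[
\sigma_0=\frac{\omega-m\overline\Omega-h\overline W}{\overline\ka} ,\qquad
\Lambda=\frac{\int\big[\ka^{-1}(Lu)^2+\ka(\sigma_*-\sigma_0)^2u^2\big]
dv\,d^2y}{\int\ka u^2\,dv\,d^2y} ,
\]
where a bar denotes the average with weight $u^2dv\,d^2y$. Positivity of the
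limiting commutator means $\sigma_0>0$. Eq.~(\ref{spec}) says that
$\sigma_0\cN_h$ is the mean of $f(\sigma)=\sigma/(e^{2\pi\sigma}-1)$. With
$w=\pi\sigma$,
\[
\frac{d^2f}{d\sigma^2}=\pi\,\frac{w\coth w-1}{\sinh^2w} .
\]
This lies between $0$ and $\pi/3$, because
$0\le w\coth w-1\le w^2/3\le\frac13\sinh^2w$. Taylor's formula about
$\sigma_0$ then shows that, \emph{however fast the hole changes,}
\begin{equation}
0\;\le\;\cN_h-\frac{1}{e^{(\omega-m\overline\Omega-h\overline W)/T}-1}
\;\le\;\frac{\pi\Lambda}{6\sigma_0} ,\qquad T=\frac{\overline\ka}{2\pi} .
\label{bound}
\end{equation}
The first part of $\Lambda$ comes from the finite resolution of the detector,
and the second from the variation of the hole across the window. For a slow
hole and a window stretched to duration $\tau\ge M$, one has
$\Lambda=O(\tau^{-2}+\ep^2\tau^2)$, which is $O(\ep)$ for
$\tau\sim\ep^{-1/2}$.

The shift $hW$ is a helicity-rotation coupling of Mashhoon's type
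\cite{Mash}, with $W$ the rate at which the polarization turns relative to the
frame. It is itself $O(\ep)$, so we must check that the non-thermal remainder
does not hide it. Set $v_0=0$, fix a window $u=u_1(v)u_2(y)$ and let
$\ep\to0$. Let $\cN_{\rm Kerr}(\omega)$ be the value of Eq.~(\ref{spec}) for
the stationary hole with the parameters at $v=0$, for which we assume
$\sigma_0>0$. It does not depend on $h$.

Eq.~(\ref{spec}) is a ratio of two quadratic forms in $Ge^{-ih\chi}$, where
$G=ue^{i\omega v-im\varphi}$. Both forms are bounded in the norm whose square
is $\int(|G|^2+|\p_KG|^2)\,dK\,d^2y$. In this norm $G$ differs from its
stationary value by $O(\ep)$, by Eq.~(\ref{slow}). By Eq.~(\ref{Wslow}),
$\chi-vW(0,y)$ and its $K$ derivative are $O(\ep^2)$. To first order,
therefore, the only change odd in $h$ is the replacement of $\omega$ by
$\omega-hW(0,y)$ on each generator. Averaging over generators, we obtain
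\begin{equation}
\cN_{+}-\cN_{-}=-2\,\overline W\,\frac{\p\cN_{\rm Kerr}}{\p\omega}
+O(\ep^2) .
\label{asym}
\end{equation}
The derivative is strictly negative, since $f$ is positive and decreasing and
a change of $\omega$ only translates the distribution of $\sigma$. In the
frame $(e_1,e_2)$, a shrinking hole with $a>0$ thus emits an excess of
negative helicity in the northern hemisphere, and of positive helicity in the
southern one.

We can now say what the GTCT quantities measure. A detector at height
$x=\lambda e^{\gamma(v,\theta)}$ is described by replacing $x$ with
$xe^{-\gamma}$ in Eq.~(\ref{grad}). This changes $\ka$ to $\ka-L\gamma$ and
leaves $\Omega$ and $W$ alone. The surfaces of constant tortoise coordinate
$r_*=r+(2\ka_T)^{-1}\ln x$ have $\gamma=-2\ka_TR$ as $\lambda\to0$. Requiring
that they register the temperature $\ka_T/2\pi$ at a given point means
$\ka_T=\ka+2\ka_T\,LR$, or
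\begin{equation}
\ka_T=\frac{R(1-2\dR)-M}{P(1-2\dR)+2R'^2} .
\label{kT}
\end{equation}
This is exactly the surface gravity of Wu and Cai, Eq.~(15) of
Ref.~\cite{WCL}. Different tortoise coordinates give different temperatures
because they describe differently moving detectors.

Their spin term, for constant $a$, is \cite{WC}
\[
C_1(p)=\frac aP\Big[-p\,c\,\dR+(1+p)\frac{\dot MR\,sR'}{\Delta-2Q\dR}\Big] ,
\]
where $p=-1,0,1$ refers to the rescaled Newman-Penrose scalars
$\Phi_0,\Phi_1,\Phi_2$. Put $\zeta=R'-ias\dR$, so that
$\Delta-2Q\dR=-|\zeta|^2$ by Eq.~(\ref{hor}). For $\dot a=0$,
Eqs.~(\ref{transp}) and (\ref{Wexact}) give
\begin{align*}
P|\zeta|^2\,L\arg\zeta&=a\big\{c\dR|\zeta|^2+sR'\dot MR\big\} ,\\
P\Sigma\,L\arg(R+iac)&=a\big\{-c\,\Xi+sR'R\big\} ,\\
P\Pi\,L\arg(P+iasR')&=a\big\{c\,(Q\Xi-\Pi\dR)
+sR'[(R-M)Q-2R\Delta-a^2s^2\dot MR]\big\} ,\\
P\Sigma\Pi\,W&=a\big\{2MRa^2s^2c\,\Xi
+sR'[MQ\Sigma-2MR^2(Q+\Sigma)+a^2s^2\Sigma\dot MR]\big\} .
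\end{align*}
The first line says that $C_1(p)=ac\dR/P-(1+p)L\arg\zeta$. Add $\Pi$ times the
second line and $\Sigma$ times the third to the fourth. With
$\Pi=Q\Sigma+2MR(Q-\Sigma)$, everything on the right cancels except
$-ac\,\Sigma\Pi\dR$. Therefore, wherever $\zeta\ne0$,
\begin{equation}
C_1(p)=-W-L\arg\Big[(R+iac)\,(P+iasR')\,\zeta^{1+p}\Big] .
\label{ident}
\end{equation}

The identity is exact, and it checks Eq.~(\ref{Wexact}) against an independent
calculation. A rotation of the frame,
$\epsilon_h\to e^{ih\alpha}\epsilon_h$, changes $W$ to $W+L\alpha$. All three
values of $C_1$ are thus the coupling $hW$ of the single helicity $h=-1$,
written in three rotated frames. The index $p$ does not label helicity states.
Indeed, the first-order relations of Ref.~\cite{WC} state that the outgoing
parts of $\Phi_0,\Phi_1,\Phi_2$ are in the ratio $1:\zeta:\zeta^2$. For a slow
hole, the part of $C_1(-1)$ linear in $a$ comes from the phase of
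$r+ia\cos\theta$ in the definition of $\Phi_0$. In the frame fixed by the
Killing vector, the coupling at order $\ep$ begins with $a^3$.

It remains to ask whether some frame removes the coupling altogether. Let a
slow hole follow a path $\mathcal C$ in the $(r_+,a)$ plane. This takes a time
$O(1/\ep)$, during which a generator moves in $\theta$ by only $O(\ep)$. By
Eq.~(\ref{Wslow}) the polarization turns through the angle
\begin{equation}
\chi=\sin^2\theta\cos\theta\int_{\mathcal C}
\frac{a^3\,dr_+}{(r_+^2+a^2)(r_+^2+a^2\cos^2\theta)}+O(\ep) .
\label{berry}
\end{equation}
The leading term does not depend on the rate, so it is a geometric phase in
the sense of Berry \cite{Berry}. It is also observable. Apply
Eq.~(\ref{thermal}) to the sum of an early and a late detector that intercept
the same rays. For helicity $h$ their cross-correlation carries the factor
$e^{-ih\chi}$.

For constant $a$, the leading term in Eq.~(\ref{berry}) is the change of
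\[
\alpha_0(r_+,a,\theta)=\cos\theta\,\arctan\frac{a}{r_+}
-\arctan\frac{a\cos\theta}{r_+} .
\]
In the setting of Ref.~\cite{WC}, a rotation by $-\alpha_0$ therefore removes
the coupling at order $\ep$. When $a$ varies as well, the one-form in
Eq.~(\ref{berry}) is not closed. For example, take $0<a_1<r_1<r_2$. Spin the
hole up from $a=0$ to $a_1$ at $r_+=r_1$, let it grow to $r_2$, spin it down,
and let it shrink back at $a=0$. Then
\[
\chi=\alpha_0(r_2,a_1,\theta)-\alpha_0(r_1,a_1,\theta)+O(\ep) .
\]
The limit is non-zero away from the axis and the equator, because the
integrand has a fixed sign. At the end the hole is the same as at the start,
and each generator has returned to its latitude up to $O(\ep)$. Any other
smooth axisymmetric frame, used for this hole both before and after the cycle,
gives the same limit modulo $2\pi$, whatever frame is used in between.

In summary, the photons leaving the smooth horizon of a Kerr black hole of
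variable mass and spin have the spectrum (\ref{spec}) in every Hadamard state.
It exceeds a Planck spectrum of temperature $\overline\ka/2\pi$ and chemical
potential $m\overline\Omega+h\overline W$ by at most the remainder in
Eq.~(\ref{bound}). The spin-rotation coupling proposed by Wu and Cai is, up to
tetrad phases, the coupling of helicity to the shear of the horizon. For a
slow hole it can be rotated away at leading order if only the mass varies, but
not in general if the spin varies too. How much of the resulting polarization
survives the time-dependent potential barrier remains open.

\end{document}
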